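\documentclass{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\CC}{{\cal C}}
\newcommand{\FF}{{\cal F}}
\newcommand{\GG}{{\cal G}}
\newcommand{\HH}{{\cal H}}
\newcommand{\KK}{{\cal K}}
\newcommand{\OO}{{\cal O}}
\newcommand{\RR}{{\cal R}}
\newcommand{\TT}{{\cal T}}
\newcommand{\lag}{\langle}
\newcommand{\rag}{\rangle}
\newcommand{\dd}{{\textup d}}
\newcommand{\reach}{\rightsquigarrow}
\DeclareMathOperator{\lspan}{span}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem*{mta}{Theorem A}
\newtheorem*{mtb}{Theorem B}
\newtheorem*{mtc}{Theorem C}
\newtheorem{theorem}{Theorem}[section]
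\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Bilinear control of the nonlinear Schr\"odinger equation through the eikonal equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Duca and Nersesyan on the small-time control of phases for the nonlinear Schr\"odinger (NLS) equation on a torus. The control is built from an approximate solution of the eikonal equation, obtained by joining straight segments. The NLS equation is used only once, in an a priori bound for the solution with this phase removed. The argument needs no stability estimate for the flow, no smoothing of the initial state, and no interpolation. It works for every real $s>d/2$, and it yields a single sequence of controls for all initial states, potentials, and nonlinearities. As a consequence, the almost sure unboundedness of Sobolev norms under a random potential follows from independence alone.

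\medskip
\noindent
{\bf AMS subject classifications:} 35Q55, 35R60, 81Q93, 93B05

\medskip
\noindent
{\bf Keywords:} Nonlinear Schr\"odinger equation, approximate controllability, eikonal equation, saturation, growth of Sobolev norms
\end{abstract}

\tableofcontents

\setcounter{section}{-1}

\section{Introduction}\label{S:0}

This paper is about the controlled NLS equation on $\T^d=\R^d/2\pi\Z^d$,
\begin{align}
i\p_t\psi&=-\Delta\psi+V(x)\psi+\kappa|\psi|^{2p}\psi+\lag u(t),Q(x)\rag\psi,\label{0.1}\\
\psi(0)&=\psi_0.\label{0.2}
\end{align}
Here $d,p\ge1$ are integers, $\kappa\in\R$, the functions $V:\T^d\to\R$ and $Q:\T^d\to\R^q$ are smooth, and $u(t)\in\R^q$ is the control. We state the results first for an explicit class of fields. Let $e_1,\ldots,e_d$ be the standard basis of $\Z^d$, let $\KK=\{e_1,\ldots,e_{d-1},(1,\ldots,1)\}$, and suppose in this Introduction that
\begin{equation}\label{0.3}
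\HH:=\lspan\{Q_1,\ldots,Q_q\}\ \supset\ \{{\bf 1},\,\cos\lag k,x\rag,\,\sin\lag k,x\rag:\ k\in\KK\}.
\end{equation}
Our purpose is to give a simpler proof of the main theorem of Duca and Nersesyan~\cite{DN}.

\begin{mta}
Let $s>d/2$, $\psi_0\in H^s$, $\theta\in H^s(\T^d;\R)$, and $\e,\varkappa>0$. Then one can find $T\in(0,\varkappa)$ and a piecewise constant control $u:[0,T]\to\R^q$ for which \eqref{0.1}, \eqref{0.2} has a unique solution $\psi\in C([0,T];H^s)$, and
$$
\|\psi(T)-e^{i\theta}\psi_0\|_{s}<\e.
$$
\end{mta}

In~\cite{DN}, the phase $\theta$ is smooth and $s\ge\lfloor d/2\rfloor+1$. That paper also has a version for general saturating fields, which is contained in our Theorem~\ref{T:2.2}. Its second result concerns the eigenstates $\phi_l=(2\pi)^{-d/2}e^{i\lag l,x\rag}$, and is a direct consequence of the first.

\begin{mtb}
Let $V=0$, $s>d/2$, $l,m\in\Z^d$, $\theta\in H^s(\T^d;\R)$, and $\e,T>0$. For some piecewise constant control, the solution starting from $\phi_l$ belongs to $C([0,T];H^s)$ and satisfies $\|\psi(T)-e^{i\theta}\phi_m\|_{L^2}<\e$.
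\end{mtb}

Earlier work on the bilinear Schr\"odinger equation dealt mostly with local exact controllability in one dimension (e.g., Beauchard and Laurent~\cite{BL}) and with approximate controllability in large time (e.g., Chambrion et al.~\cite{CMSB}). Duca and Nersesyan obtained small-time results by adapting the saturation method of Agrachev and Sarychev~\cite{AS05,AS06}. Their proof rests on the limit
\begin{equation}\label{0.4}
e^{-i\la\varphi}\,\RR_{\la^{-2}}(e^{i\la\varphi}\psi_0,0)\to e^{-i|\nabla\varphi|^2}\psi_0\quad\text{in $H^s$ as $\la\to+\infty$},
\end{equation}
where $\RR_t(\psi_0,u)$ is the solution at time $t$. To prove it, they smooth $\psi_0$ at a scale depending on $\la$, compare the solution with an approximate one by a nonlinear Gronwall argument, and interpolate to reach non-integer $s$. They then nest such limits inside each other, using the stability of the NLS flow at every level.

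This scheme was carried over to manifolds by Chambrion and Pozzoli~\cite{CP} and to $\R^d$ by Duca and Pozzoli~\cite{DP}. Beauchard and Pozzoli~\cite{BP} gave it a concise form for the linear equation in $L^2$. There the propagators are unitary, so the questions of existence and of uniform $H^s$ bounds do not arise. Theorem~A is the starting point of recent results on the control of the modulus by Nersesyan~\cite{N26} and by Buffe, Duca, and Robert~\cite{BDR}.

In the present proof, the iteration is taken out of the NLS equation. If $S(t,x)$ is any real function, then $w=e^{-iS}\psi$ satisfies
\begin{equation}\label{0.5}
\p_tw=i\Delta w-\big(2\lag\nabla S,\nabla w\rag+w\Delta S\big)-i\big(E+V+\kappa|w|^{2p}\big)w,
\end{equation}
where
\begin{equation}\label{0.6}
E=\p_tS+|\nabla S|^2+\lag u,Q\rag
\end{equation}
is the error in the controlled eikonal equation. Suppose that the time interval is short and that $S$ and $E$ are small in $L^1$ with respect to time. Then $w$ hardly moves, however large $S$ may be at some instants (Proposition~\ref{P:1.2}). So it is enough to take $S$ from $0$ to $\theta$ under these constraints, a problem in which $\psi_0$, $V$, $\kappa$, and $p$ do not appear. We solve it with two kinds of straight segments, and every verification is a computation with a quadratic polynomial. To show that $w$ hardly moves, we only bound its norm from above and follow each Fourier coefficient. In a Hilbert space this gives strong convergence, so no smooth comparison solution is needed.

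Several ingredients are borrowed. The saturating sequence and the scaling in~\eqref{0.4}, which defines our second kind of segment, come from~\cite{DN}, and identity~\eqref{4.1} is a complex form of the trigonometric identities used there. Arguing with a semigroup of reachable phases is close to the presentation in~\cite{BP}. The substitution leading to~\eqref{0.5} is the usual WKB one. Exact solutions of the eikonal equation are used in control problems by Beauchard, Carles, and Pozzoli~\cite{BCP} and in~\cite{N26}. The work closest in spirit is that of Coron, Xiang, and Zhang~\cite{CXZ}, who control a limiting Euler system and transfer the result to the semiclassical cubic equation on the circle. Finally, the estimate in Section~\ref{S:3} is an elementary case of the classical commutator bound for transport terms (cf.~\cite{KP}).

Because our controls do not depend on the initial state, the third result of~\cite{DN} also gets a shorter proof. Let $\eta_1,\eta_2,\ldots$ be independent random variables in $L^2([0,1];\R^q)$ with a common law of full support, and set
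\begin{equation}\label{0.7}
u(t)=\eta_k(t-k+1)\quad\text{for $t\in[k-1,k)$, $k\ge1$}.
\end{equation}

\begin{mtc}
If $s>d/2$ and $\psi_0\in H^s\setminus\{0\}$, then with probability one the maximal solution of \eqref{0.1}, \eqref{0.2}, \eqref{0.7} is unbounded in $H^s$.
\end{mtc}

The idea of deducing such growth from controllability is taken from~\cite{N09,DN}. The proof in~\cite{DN} involves a truncated equation, stopping times, and the Markov property. Here we only need the fact that some $\eta_k$ falls into a given open set.

Section~\ref{S:1} contains the local existence result and the statement of the a priori estimate. The controllability theorem for saturating fields is proved in Section~\ref{S:2}, and the estimate in Section~\ref{S:3}. In Section~\ref{S:4}, we check that \eqref{0.3} implies saturation. Section~\ref{S:5} contains the proof of Theorem~C.

\subsubsection*{Notation}

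We write $\lag\cdot,\cdot\rag$ and $|\cdot|$ for the Euclidean scalar product and norm, and we set $\lag k\rag=1+|k|$ and $J_T=[0,T]$.

\smallskip\noindent
The space $H^s=H^s(\T^d;\C)$ is normed by $\|f\|_s^2=\sum_{k\in\Z^d}\lag k\rag^{2s}|\hat f_k|^2$, where $f=\sum_k\hat f_ke^{i\lag k,x\rag}$. For $s>d/2$ it is an algebra: $\|fg\|_s\le C\|f\|_s\|g\|_s$. In particular, the map $\theta\mapsto e^{i\theta}$ is continuous in $H^s$.

\smallskip\noindent
For a real function $\varphi$, we put $\B(\varphi)=|\nabla\varphi|^2$.

\section{Preliminaries}\label{S:1}

From now on, $s>d/2$ is a fixed real number, and \eqref{0.3} is assumed only where it is mentioned. Controls defined on $J_T$ are extended by zero. We recall the standard local theory (cf.~\cite[Section~3.3]{Tao}).

\begin{proposition}\label{P:1.1}
For $\psi_0\in H^s$ and $u\in L^1_{loc}(\R_+;\R^q)$, problem \eqref{0.1}, \eqref{0.2} has a unique maximal solution $\psi\in C([0,\TT);H^s)$. If $\TT<\infty$, this solution is unbounded in $H^s$.
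\end{proposition}

Indeed, $e^{it\Delta}$ is an isometry of the algebra $H^s$. Hence, for initial data of norm at most $M$, the Duhamel map is a contraction of the ball of radius $2M$ in $C(I;H^s)$ as soon as $\int_I(1+|u|)\,\dd t$ is below a threshold depending on $M$ but not on $u$. Iterating gives the proposition. We write $\RR_t(\psi_0,u)=\psi(t)$ for $t<\TT$.

By a \emph{path from $a$ to $b$} we mean a pair $(S,u)$, defined on some interval $J_T$, such that $u\in L^1(J_T;\R^q)$ and $S:J_T\to C^\infty(\T^d;\R)$ is continuous and piecewise affine, with $S(0)=a$ and $S(T)=b$. Its \emph{cost} is
$$
\cost(S,u)=\int_0^T\big(1+\|S(t)\|_{2s+2}+\|E(t)\|_s\big)\,\dd t,
$$
where $E$ is given by~\eqref{0.6}. Note that $T\le\cost(S,u)$. All the analysis of the NLS equation is contained in the next statement, which is proved in Section~\ref{S:3}.

\begin{proposition}\label{P:1.2}
Let $(S_n,u_n)$ be paths on $J_{T_n}$ such that $S_n(0)=0$ and $\cost(S_n,u_n)\to0$, and let $f_n\to f$ in $H^s$. Then $\RR_{T_n}(f_n,u_n)$ is defined for large $n$, and
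$$
e^{-iS_n(T_n)}\RR_{T_n}(f_n,u_n)\to f\quad\text{in $H^s$}.
$$
\end{proposition}

\section{Approximate controllability}\label{S:2}

Given a vector space $X\subset C^\infty(\T^d;\R)$, let $\CC(X)$ be the convex cone of functions
$$
\theta_0-\B(\theta_1)-\cdots-\B(\theta_n),\qquad n\ge1,\quad\theta_0,\ldots,\theta_n\in X,
$$
and let $\FF(X)=\CC(X)\cap(-\CC(X))$ be the largest vector space inside this cone. It contains $X$. As in~\cite{DN}, we set
$$
\HH_0=\HH=\lspan\{Q_1,\ldots,Q_q\},\qquad\HH_{j+1}=\FF(\HH_j),\qquad\HH_\infty=\bigcup_{j\ge0}\HH_j.
$$

\begin{definition}\label{D:2.1}
The field $Q$ is \emph{saturating} if $\HH_\infty$ is dense in $H^s(\T^d;\R)$.
\end{definition}

Condition (H$_1$) of~\cite{DN} asks for density in $C^{\lceil s\rceil+2}(\T^d;\R)$, which implies this property. Thus the following result, applied with $f_n=\psi_0$ and $v_n=u_n$, contains \cite[Theorem~2.2]{DN}.

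\begin{theorem}\label{T:2.2}
Let $Q$ be saturating and $\theta\in H^s(\T^d;\R)$. There are times $T_n\to0^+$ and piecewise constant controls $u_n:J_{T_n}\to\R^q$, depending only on $\theta$, $Q$, and $s$, with the following property. If $f_n\to\psi_0$ in $H^s$ and $\|v_n-u_n\|_{L^1(J_{T_n})}\to0$, then $\RR_{T_n}(f_n,v_n)$ is defined for large $n$, and
$$
\RR_{T_n}(f_n,v_n)\to e^{i\theta}\psi_0\quad\text{in $H^s$}.
$$
\end{theorem}

\begin{proof}
For $a,b\in C^\infty(\T^d;\R)$, write $a\reach b$ if there are paths from $a$ to $b$ with piecewise constant controls and arbitrarily small cost. Let $\GG=\{a:0\reach a\}$.

\smallskip
{\it Step~1. The set $\GG$ is closed under addition.} Costs add up when paths are concatenated, so the relation $\reach$ is transitive. It is also invariant under translations:
\begin{equation}\label{2.1}
a\reach b\quad\Longrightarrow\quad a+h\reach b+h\qquad\text{for $h\in C^\infty(\T^d;\R)$}.
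\end{equation}
Indeed, replacing $S$ by $S+h$ adds $2\lag\nabla S,\nabla h\rag+\B(h)$ to $E$. The $H^s$ norm of this term is at most $C_h(1+\|S\|_{s+1})$, so the cost is multiplied by at most a constant depending on $h$. Hence $a,b\in\GG$ implies $0\reach a\reach a+b$.

\smallskip
{\it Step~2. The set $\GG$ contains $\HH$.} Let $a=-\lag v,Q\rag$ with $v\in\R^q$, and take
$$
S(t)=\frac t\tau\,a,\qquad u(t)=\frac v\tau,\qquad 0\le t\le\tau.
$$
Then $E=(t/\tau)^2\B(a)$, and the cost is $O(\tau)$ as $\tau\to0$.

\smallskip
{\it Step~3. If $\R\varphi\subset\GG$, then $-\B(\varphi)\in\GG$.} Put $b=\B(\varphi)$ and, for $\la\ge1$, take
$$
S(t)=\la\varphi-\la^2t\,b,\qquad u(t)=0,\qquad0\le t\le\la^{-2}.
$$
The terms $\pm\la^2b$ cancel in $E$. With $\rho=\la^2t\in[0,1]$, what remains is
$$
E=-2\la\rho\lag\nabla\varphi,\nabla b\rag+\rho^2\B(b).
$$
So this path from $\la\varphi$ to $\la\varphi-b$ has cost $O(\la\cdot\la^{-2})$. Given $\e>0$, fix $\la$ so that this cost is less than $\e$. By assumption, $0\reach\la\varphi$ and $0\reach-\la\varphi$, and by~\eqref{2.1} the latter gives $\la\varphi-b\reach-b$. Joining three paths of cost less than $\e$, we go from $0$ to $-b$ at a cost less than $3\e$.

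\smallskip
{\it Step~4. Conclusion.} By Steps~1 and~3, if $\GG$ contains a vector space $X$, then it contains $\CC(X)$. Starting from Step~2, we obtain $\HH_\infty\subset\GG$. Choose $\theta_n\in\HH_\infty$ converging to $\theta$ in $H^s$, and paths $(S_n,u_n)$ on $J_{T_n}$ from $0$ to $\theta_n$ with $u_n$ piecewise constant and cost less than $1/n$. Then $T_n<1/n$ and
$$
\cost(S_n,v_n)\le1/n+C\|v_n-u_n\|_{L^1(J_{T_n})}\to0.
$$
By Proposition~\ref{P:1.2}, $e^{-i\theta_n}\RR_{T_n}(f_n,v_n)\to\psi_0$ in $H^s$. It remains to multiply by $e^{i\theta_n}$, which tends to $e^{i\theta}$ in $H^s$.
\end{proof}

The passage to eigenstates is made as in~\cite{DN}.

\begin{theorem}\label{T:2.3}
The conclusion of Theorem~B holds whenever $Q$ is saturating, ${\bf1}\in\HH$, and $V=0$.
\end{theorem}

\begin{proof}
Approximate the function $\theta+\lag m-l,x\rag$ in $L^2([0,2\pi)^d)$ by a smooth real periodic function $\theta_1$. As $|e^{i\alpha}-e^{i\beta}|\le|\alpha-\beta|$, we can ensure that $\|e^{i\theta_1}\phi_l-e^{i\theta}\phi_m\|_{L^2}<\e/2$. Theorem~\ref{T:2.2} steers $\phi_l$ to within $\e/2$ of $e^{i\theta_1}\phi_l$ in $L^2$ in some time $T_1<T$. During the preceding time $T-T_1$, we keep the state equal to $\phi_l$ by a constant control with $\lag u,Q\rag=-|l|^2-\kappa(2\pi)^{-dp}$.
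\end{proof}

Theorems~A and~B are obtained by combining these two theorems with the next proposition, proved in Section~\ref{S:4}.

\begin{proposition}\label{P:2.4}
Under assumption~\eqref{0.3}, the space $\HH_\infty$ contains all real trigonometric polynomials. In particular, $Q$ is saturating.
\end{proposition}

\section{Proof of Proposition~\ref{P:1.2}}\label{S:3}

Let $M=1+\sup_n\|f_n\|_s$. Constants denoted by $C$ may depend on $M,V,\kappa,p,d,s$, but not on $n$. We drop the index $n$ until Step~3. Let $\psi$ be the maximal solution, and set $w=e^{-iS}\psi$ on $I=J_T\cap[0,\TT)$. Then $w\in C(I;H^s)$, and \eqref{0.5} holds in $H^{s-2}$. Since $2\lag\nabla S,\nabla w\rag+w\Delta S=\Delta(Sw)-S\Delta w$, this equation reads
\begin{equation}\label{3.1}
\p_t\hat w_k=-i|k|^2\hat w_k+\sum_l\big(|k|^2-|l|^2\big)\hat S_{k-l}\hat w_l-i\hat g_k,
\end{equation}
where $g=(E+V+\kappa|w|^{2p})w$. By the Cauchy--Schwarz inequality and the algebra property,
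\begin{equation}\label{3.2}
\sum_j\lag j\rag^{s+2}|\hat S_j|\le C\|S\|_{2s+2},\qquad\|g\|_s\le C(1+\|E\|_s)\quad\text{if $\|w\|_s\le M$}.
\end{equation}

{\it Step~1. An inequality for weights.} Let $\mu_k=\min\{\lag k\rag^{2s},N\}$, where $N\ge1$. Uniformly in $N$, we have
\begin{equation}\label{3.3}
\big(1+|\mu_k-\mu_l|\big)\,\big||k|^2-|l|^2\big|\le C\lag k-l\rag^{s+2}\lag k\rag^s\lag l\rag^s.
\end{equation}
To see this, assume by symmetry that $|k|\ge|l|$. As $2s\ge1$, the mean value theorem bounds the first factor by $C\lag k\rag^{2s-1}\lag k-l\rag$. The second factor is at most $2\lag k\rag\lag k-l\rag$. Finally, $\lag k\rag^s\le\lag l\rag^s\lag k-l\rag^s$.

\smallskip
{\it Step~2. A bound for the norm.} Multiply~\eqref{3.1} by $2\mu_k\overline{\hat w_k}$, take the real part, integrate in time, and sum over $k$. The Laplacian gives no contribution. The remaining series converge absolutely by~\eqref{3.2} and~\eqref{3.3}, because $\mu$ is bounded. As $S$ is real, $\hat S_{l-k}=\overline{\hat S_{k-l}}$, and exchanging $k$ and $l$ in the complex conjugate of the double sum gives
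\begin{equation}\label{3.4}
\frac{\dd}{\dd t}\sum_k\mu_k|\hat w_k|^2=\sum_{k,l}(\mu_k-\mu_l)\big(|k|^2-|l|^2\big)\hat S_{k-l}\hat w_l\overline{\hat w_k}+2\im\sum_k\mu_k\hat g_k\overline{\hat w_k}.
\end{equation}
By \eqref{3.3}, \eqref{3.2}, and Young's convolution inequality, the right-hand side is at most
$$
C\|S\|_{2s+2}\|w\|_s^2+2\|g\|_s\|w\|_s.
$$
We integrate and let $N\to\infty$. As long as $\|w\|_s\le M$ on $[0,t]$, this yields
\begin{equation}\label{3.5}
\|w(t)\|_s^2\le\|w(0)\|_s^2+C\cost(S,u).
\end{equation}
For large $n$, the right-hand side is less than $M^2$. By continuity, $\|w\|_s$ then never reaches $M$ on $I$. Hence $\psi=e^{iS}w$ is bounded in $H^s$ on $I$, Proposition~\ref{P:1.1} gives $\TT>T$, and \eqref{3.5} holds at $t=T$.

\smallskip
{\it Step~3. Convergence.} For each fixed $k$, relations \eqref{3.1}--\eqref{3.3} and the bound $\|w\|_s\le M$ imply that
$$
|\hat w_k(T)-\hat w_k(0)|\le C_k\cost(S,u).
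$$
Since $w_n(0)=f_n\to f$, every Fourier coefficient of the bounded sequence $w_n(T_n)$ tends to that of $f$. Thus $w_n(T_n)\to f$ weakly in $H^s$. By~\eqref{3.5}, we also have $\limsup\|w_n(T_n)\|_s\le\|f\|_s$. Therefore the convergence is strong.\qed

\section{Saturating subspaces}\label{S:4}

\begin{proof}[Proof of Proposition~\ref{P:2.4}]
Let $\Lambda$ be the set of $k\in\Z^d$ such that $\cos\lag k,x\rag$ and $\sin\lag k,x\rag$ belong to $\HH_\infty$. It is symmetric and contains $\KK$. We have to show that $\Lambda=\Z^d$.

\smallskip
{\it Step~1. If $k,l\in\Lambda$ and $\lag k,l\rag\ne0$, then $l\pm k\in\Lambda$.} For $z\in\{\pm1,\pm i\}$, let $f=e^{i\lag k,x\rag}+ze^{i\lag l,x\rag}$. For $j$ large enough, $\HH_j$ contains $\bf1$, $\re f$, and $\im f$. Expanding $|\nabla f|^2$, we get
\begin{equation}\label{4.1}
-2\lag k,l\rag\re\big(ze^{i\lag l-k,x\rag}\big)=|k|^2+|l|^2-\B(\re f)-\B(\im f)\in\CC(\HH_j).
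\end{equation}
The four values of $z$ show that $\pm\cos\lag l-k,x\rag$ and $\pm\sin\lag l-k,x\rag$ lie in $\CC(\HH_j)$, hence in $\HH_{j+1}$. So $l-k\in\Lambda$. Replacing $k$ by $-k$ gives $l+k\in\Lambda$.

\smallskip
{\it Step~2.} Let $P$ be the set of vectors obtained from $(1,\ldots,1)$ by adding finitely many elements of $\KK$, with repetitions allowed. All coordinates of a vector in $P$ are positive, so its scalar product with any vector in $\KK\cup P$ is positive. By Step~1 and induction, $P\subset\Lambda$. By Step~1 again, $P-P\subset\Lambda$. But $P-P=\Z^d$, since $\KK$ is a basis of the lattice $\Z^d$.
\end{proof}

A description of all saturating sets of Fourier modes is given in~\cite{DN}. We do not use it or reprove it.

\section{Growth of Sobolev norms}\label{S:5}

\begin{theorem}\label{T:5.1}
The conclusion of Theorem~C holds for every saturating field $Q$.
\end{theorem}

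\begin{proof}
Identity~\eqref{3.4} with $S=0$ and $N=1$ shows that the $L^2$ norm of a solution is conserved. Fix $\sigma\in(d/2,s)$ and an integer $M\ge\|\psi_0\|_s$, and consider the set
$$
K=\{f\in H^s:\ \|f\|_s\le M,\ \|f\|_{L^2}=\|\psi_0\|_{L^2}\},
$$
which is compact in $H^\sigma$ and in $L^2$.

\smallskip
{\it Step~1. There is a smooth real $\theta$ such that $(e^{i\theta}K)\cap K=\varnothing$.} For $f,g\in L^2$, the substitution $y=\sin x_1$ and the Riemann--Lebesgue lemma show that $\int e^{i\la\sin x_1}f\bar g\,\dd x\to0$ as $\la\to\infty$. By compactness, this is uniform in $f,g\in K$. If $g=e^{i\la\sin x_1}f$, however, the integral equals $\|\psi_0\|_{L^2}^2>0$. So we can take $\theta=\la\sin x_1$ with $\la$ large.

\smallskip
{\it Step~2. There is a non-empty open set $\OO\subset L^2(J_1;\R^q)$ such that no solution with control in $\OO$ stays in $K$ during the whole of $J_1$.} The space $\HH_\infty$ is also dense in $H^\sigma(\T^d;\R)$. Let $T_n<1$ and $u_n$ be given by Theorem~\ref{T:2.2} for the above $\theta$, with $\sigma$ in place of $s$. If the claim were false, we could find controls $v_n$ with $\|v_n-u_n\|_{L^2(J_1)}<1/n$ and corresponding solutions $\psi_n:J_1\to K$. Along a subsequence, $\psi_n(0)$ converges in $H^\sigma$ to some $f\in K$, and then $\psi_n(T_n)\to e^{i\theta}f$ in $H^\sigma$. Thus $e^{i\theta}f\in K$, which contradicts Step~1.

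\smallskip
{\it Step~3. Conclusion.} The events $\{\eta_k\in\OO\}$ are independent and have the same positive probability, so almost surely one of them occurs. A maximal solution bounded by $M$ in $H^s$ would be global and would stay in $K$ on every interval $[k-1,k]$. By Step~2, this happens with probability zero. Taking the union over all integers $M\ge\|\psi_0\|_s$ ends the proof.
\end{proof}

\addcontentsline{toc}{section}{Bibliography}

\begin{thebibliography}{CMSB09}

\bibitem[AS05]{AS05}
A.~A. Agrachev and A.~V. Sarychev.
\newblock Navier--Stokes equations: controllability by means of low modes forcing.
\newblock {\em J. Math. Fluid Mech.}, 7(1):108--152, 2005.

\bibitem[AS06]{AS06}
A.~A. Agrachev and A.~V. Sarychev.
\newblock Controllability of 2D Euler and Navier--Stokes equations by degenerate forcing.
\newblock {\em Comm. Math. Phys.}, 265(3):673--697, 2006.

\bibitem[BCP26]{BCP}
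K.~Beauchard, R.~Carles, and E.~Pozzoli.
\newblock Small-time approximate controllability of the logarithmic Schr\"odinger equation.
\newblock {\em ESAIM Control Optim. Calc. Var.}, 32, Article~46, 2026.

\bibitem[BDR26]{BDR}
R.~Buffe, A.~Duca, and T.~Robert.
\newblock Low-regularity evolution and control for the nonlinear Schr\"odinger equation with singular bilinear interactions.
\newblock arXiv:2611.33122, 2026.

\bibitem[BL10]{BL}
K.~Beauchard and C.~Laurent.
\newblock Local controllability of 1D linear and nonlinear Schr\"odinger equations with bilinear control.
\newblock {\em J. Math. Pures Appl. (9)}, 94(5):520--554, 2010.

\bibitem[BP24]{BP}
K.~Beauchard and E.~Pozzoli.
\newblock Small-time approximate controllability of bilinear Schr\"odinger equations and diffeomorphisms.
\newblock arXiv:2410.02383, 2024.

\bibitem[CMSB09]{CMSB}
T.~Chambrion, P.~Mason, M.~Sigalotti, and U.~Boscain.
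\newblock Controllability of the discrete-spectrum Schr\"odinger equation driven by an external field.
\newblock {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 26(1):329--349, 2009.

\bibitem[CP22]{CP}
T.~Chambrion and E.~Pozzoli.
\newblock Small-time bilinear control of Schr\"odinger equations with application to rotating linear molecules.
\newblock arXiv:2207.03818, 2022.

\bibitem[CXZ21]{CXZ}
J.-M. Coron, S.~Xiang, and P.~Zhang.
\newblock On the global approximate controllability in small time of semiclassical 1-D Schr\"odinger equations between two states with positive quantum densities.
\newblock arXiv:2110.15299, 2021.

\bibitem[DN25]{DN}
A.~Duca and V.~Nersesyan.
\newblock Bilinear control and growth of Sobolev norms for the nonlinear Schr\"odinger equation.
\newblock {\em J. Eur. Math. Soc.}, 27:2603--2622, 2025.
\newblock Statements are quoted from arXiv:2101.12103.

\bibitem[DP23]{DP}
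A.~Duca and E.~Pozzoli.
\newblock Small-time controllability for the nonlinear Schr\"odinger equation on $\R^N$ via bilinear electromagnetic fields.
\newblock arXiv:2307.15819, 2023.

\bibitem[KP88]{KP}
T.~Kato and G.~Ponce.
\newblock Commutator estimates and the Euler and Navier--Stokes equations.
\newblock {\em Comm. Pure Appl. Math.}, 41(7):891--907, 1988.

\bibitem[Ner09]{N09}
V.~Nersesyan.
\newblock Growth of Sobolev norms and controllability of the Schr\"odinger equation.
\newblock {\em Comm. Math. Phys.}, 290(1):371--387, 2009.

\bibitem[Ner26]{N26}
V.~Nersesyan.
\newblock Approximate controllability in Sobolev spaces of periodic nonlinear Schr\"odinger equations with bilinear controls.
\newblock arXiv:2611.29569, 2026.

\bibitem[Tao06]{Tao}
T.~Tao.
\newblock {\em Nonlinear Dispersive Equations: Local and Global Analysis}.
\newblock AMS, Providence, RI, 2006.

\end{thebibliography}

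\end{document}
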